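\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}

\title{Private Bayesian Persuasion by a Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who knows whether a product is good or bad sends private signals to $n$ agents, and her utility depends on the set of agents who adopt the product. Babichenko and Barman proved that, for a monotone submodular utility, a signaling policy with $1-1/e-\varepsilon$ of the optimal revenue can be computed in polynomial time. We give a short proof of this theorem that relies on no outside result. The algorithm passes over the agents $\lceil 1/\varepsilon\rceil$ times, and recommends the product to each agent where that agent is worth the most. It is deterministic, it lists the policy explicitly, and its only subroutine is sorting. A different starting point removes the $\varepsilon$. We also give short proofs of the two companion results, on anonymous utilities and on the hardness of improving $1-1/e$.
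\end{abstract}

\section{Introduction}

A marketer usually knows more about her product than her customers do, and she can address each customer separately. If the product is good, she is happy to say so. If it is bad, she can still recommend it to a customer some of the time, but not so often that the recommendation loses its force. Each customer therefore comes with a budget of false recommendations. When customers influence one another, her revenue is naturally a submodular function of the set that adopts, and she must decide how to spend the budgets together.

This is the private persuasion model of Arieli and Babichenko~\cite{AB}. Babichenko and Barman~\cite{BB} showed that a $1-1/e-\varepsilon$ fraction of the optimal revenue can be guaranteed in polynomial time. Their proof separates small budgets from large ones, rounds probabilities to a grid, sparsifies by linear programming, and calls the algorithm of~\cite{CCPV11} for submodular maximization over a matroid. Dughmi and Xu~\cite{DX} simplified it by showing that independent recommendations achieve $1-1/e$. Their proof invokes the correlation gap theorem~\cite{CCPV07,ADSY}, which supplies the constant. Their policy is easy to sample, but its support is in general exponential. We ask whether an explicit policy can be obtained straight from the definition of submodularity.

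\medskip\noindent
{\bf Our Results and Techniques:} We show that it can (Theorem~\ref{thm:main}). Keep a weighted list of the sets of agents to be addressed in the bad state. Visit the agents in turn, and spend a $1/k$ fraction of each agent's budget on the sets to which that agent adds the most. One inequality shows that such a pass divides the distance to the optimum by at least $1+1/k$. After $k$ passes the budgets are spent, and the distance has shrunk by $(1+1/k)^k\approx e$.

The whole proof consists of Lemma~\ref{lem:red}, which translates the model into budgets, and Section~\ref{sec:proof}. It needs no grid, linear program or matroid. It also needs no correlation gap, multilinear extension, Poisson process or differential equation. Section~\ref{sec:exact} attains the exact ratio $1-1/e$ of~\cite{DX}, still with an explicit list. Unlike the policy of~\cite{DX}, ours depends on the sender's utility.

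Sections~\ref{sec:anon} and~\ref{sec:hard} prove the other two theorems of~\cite{BB}; the second is only sketched there. These two proofs use known techniques, and the main theorem does not depend on them.

\subsection{Additional Related Work}

Bayesian persuasion was introduced by Kamenica and Gentzkow~\cite{KG}. The description of policies by budgets is due to~\cite{AB}, and its reading as a concave closure is due to~\cite{BB}.

The ingredients of our analysis are classical. Inequality~\eqref{eq:key} is the basic inequality of Nemhauser, Wolsey and Fisher~\cite{NWF}, averaged as in the bound $f^+\le f^*$ of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV07}. Their continuous-time proof of the correlation gap also spends the marginals gradually. Chakrabarty and C\^ot\'e~\cite[Appendix A]{CC} analyze a discrete randomized rounding of this kind, by sampling with replacement. Applied here, it would give a sampler rather than a list. Comparing each greedy gain with the marginal value at the end of a pass comes from the factor-$1/2$ analysis of Fisher, Nemhauser and Wolsey~\cite{FNW}.

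The closest algorithm we know is greedy allocation of i.i.d.\ items, which Kapralov, Post and Vondr\'ak~\cite{KPV} showed to be $(1-1/e)$-competitive. Our passes take the place of their random arrivals. Buchbinder and Feldman~\cite{BF16} derandomize submodular algorithms by maintaining an explicit distribution. Their later deterministic matroid algorithm~\cite{BF24}, in which the ratio $1-(1+1/k)^{-k}$ also appears, could serve as the subroutine in~\cite{BB}. Our contribution is the direct greedy algorithm for the concave closure, and the short proof that it gives.

\section{Notations and Preliminaries}

We use the model and standing assumptions of~\cite{BB}. The state is $\omega_1$ with probability $\gamma\in(0,1)$, and $\omega_0$ otherwise. Each agent $i\in[n]$ adopts (action $1$) or does not (action $0$), and has utility $u_i$ with
\[
b_i:=u_i(\omega_1,1)-u_i(\omega_1,0)>0,\qquad c_i:=u_i(\omega_0,0)-u_i(\omega_0,1)>0 .
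\]
Numerical data are rational. The sender receives $V(S)$ when $S$ is the set of adopters, where $V:2^{[n]}\to\mathbb{R}_+$ is monotone and is accessed by value queries.

A \emph{policy} is a pair of distributions $F_0,F_1$ on a finite set of signal profiles $(\theta_1,\dots,\theta_n)$, one for each state. Agent $i$ sees only $\theta_i$ and best-responds, adopting when indifferent. Thus $i$ adopts exactly when
\begin{equation}\label{eq:adopt}
(1-\gamma)\,c_i\,F_0(\theta_i)\le\gamma\, b_i\,F_1(\theta_i),
\end{equation}
where $F_0(\theta_i)$ and $F_1(\theta_i)$ are the probabilities of this signal in the two states. The \emph{revenue} is the sender's expected utility, and $\OPT$ is its optimal value.

The budget, or \emph{persuasion level}, of agent $i$ is
\[
a_i:=\min\Big\{1,\ \frac{\gamma\, b_i}{(1-\gamma)\,c_i}\Big\}.
\]
A random set $S\subseteq[n]$ is \emph{feasible} if $\Pr[i\in S]\le a_i$ for all $i$. The \emph{concave closure} $V^+(a)$ is the maximum of $\E V(S)$ over feasible $S$. The next lemma is from~\cite{AB,BB}; we include its proof.

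\begin{lemma}\label{lem:red}
Let $R$ be feasible. The policy that signals $1$ to everyone in state $\omega_1$, and signals $1$ to the agents of $R$ and $0$ to the others in state $\omega_0$, has revenue $\gamma V([n])+(1-\gamma)\E V(R)$. Moreover,
\[
\OPT=\gamma V([n])+(1-\gamma)V^+(a).
\]
In particular, if $\E V(R)\ge\alpha V^+(a)$ with $\alpha\le1$, this policy has revenue at least $\alpha\,\OPT$.
\end{lemma}

\begin{proof}
Under this policy signal $1$ satisfies~\eqref{eq:adopt}, and signal $0$ reveals $\omega_0$. So the agents follow their signals, and the revenue is as stated. Now take any policy, and let $S$ be its set of adopters in state $\omega_0$. Summing~\eqref{eq:adopt} over the signals at which $i$ adopts gives $(1-\gamma)c_i\Pr[i\in S]\le\gamma b_i$. Hence $S$ is feasible, and the revenue is at most $\gamma V([n])+(1-\gamma)V^+(a)$.
\end{proof}

\section{Anonymous Utility}\label{sec:anon}

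The utility is \emph{anonymous} if $V(S)=f(|S|)$ for some function $f$.

\begin{theorem}[\cite{BB}]\label{thm:anon}
For a monotone anonymous utility, an optimal policy and its revenue can be computed in polynomial time.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:anon}}

Maximize $\sum_{s=0}^n p_sf(s)$ subject to
\[
\sum_s p_s=1,\qquad 0\le x_{is}\le p_s,\qquad \sum_i x_{is}=s\,p_s,\qquad \sum_s x_{is}\le a_i .
\]
A feasible set $S$ gives a solution of value $\E V(S)$, namely $p_s=\Pr[|S|=s]$ and $x_{is}=\Pr[i\in S,\ |S|=s]$.

Conversely, given a solution, use systematic sampling~\cite{Madow}. Draw $s$ with probability $p_s$. Cut $[0,s)$ into $n$ consecutive half-open intervals of lengths $x_{is}/p_s\le1$. Draw $U$ uniformly from $[0,1)$, and let $S$ consist of the agents whose intervals meet $U+\mathbb{Z}$. Each interval contains at most one point of $U+\mathbb{Z}$, and contains one with probability equal to its length. So $|S|=s$ and $\Pr[i\in S]=\sum_s x_{is}\le a_i$. For each $s$, the set $S$ changes only when $U$ crosses the fractional part of an endpoint, so its distribution can be listed in polynomial time. Lemma~\ref{lem:red} finishes the proof. \qed

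\section{Submodular Utilities}

Write $V(i\mid R):=V(R\cup\{i\})-V(R)$. A monotone function $V$ is \emph{submodular} if $V(i\mid R)\ge V(i\mid R')$ for all $i$ and all $R\subseteq R'$.

\subsection{Approximation Algorithm for Submodular Utilities}

The following is the main theorem of~\cite{BB}, with an explicit bound on the work.

\begin{theorem}\label{thm:main}
Let $V$ be monotone and submodular, and let $\varepsilon\in(0,1)$. A deterministic algorithm, running in time polynomial in the input size and $1/\varepsilon$, lists a policy with revenue at least $(1-1/e-\varepsilon)\OPT$. It makes $O(n^2/\varepsilon^2)$ value queries, and the policy uses $O(n/\varepsilon)$ signal profiles.
\end{theorem}

\noindent\emph{Proof outline.} Spending an agent's budget on the best sets gains at least as much as spending it on average sets. Summed over the agents, these average gains pay for a fixed fraction of the distance to the optimum.

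\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We store a random set $R$ as a list of sets with weights summing to one, and write $\gap(R):=V^+(a)-\E V(R)$. For $\delta\in(0,1]$, a \emph{$\delta$-pass} performs the following step for $i=1,\dots,n$.

\begin{quote}
Sort the sets $T$ on the list by decreasing $V(i\mid T)$. Add $i$ to the sets that make up the first $\delta a_i$ units of weight, splitting one entry in two if necessary.
\end{quote}

\begin{lemma}\label{lem:pass}
If a $\delta$-pass turns $R$ into $R'$, then $\gap(R')\le\gap(R)/(1+\delta)$.
\end{lemma}

\begin{proof}
For any sets $S$ and $T$, monotonicity and submodularity give
$V(S)\le V(S\cup T)\le V(T)+\sum_{i\in S}V(i\mid T)$.
Averaging over a feasible $S$ that attains $V^+(a)$, we get
\begin{equation}\label{eq:key}
V^+(a)-V(T)\le\sum_i a_i\,V(i\mid T).
\end{equation}

The average of $V(i\mid\cdot)$ over the top of the sorted list is at least its average over the whole list. So step $i$ raises the expected utility by at least $\delta a_i$ times the current average of $V(i\mid\cdot)$. Sets only grow during the pass, so by submodularity that average is at least $\E V(i\mid R')$. Summing over $i$ and applying~\eqref{eq:key} with $T=R'$,
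\[
\gap(R)-\gap(R')\ \ge\ \delta\sum_i a_i\,\E V(i\mid R')\ \ge\ \delta\,\gap(R').\qedhere
\]
\end{proof}

Let $k=\lceil1/\varepsilon\rceil$. Start with all the weight on $\emptyset$, and make $k$ passes with $\delta=1/k$. Each pass raises $\Pr[i\in R]$ by at most $a_i/k$, so the final $R$ is feasible. The initial gap is at most $V^+(a)$, and $(1+1/k)^{k+1}\ge e$. Lemma~\ref{lem:pass} therefore gives
\[
\gap(R)\le(1+1/k)^{-k}\,V^+(a)\le(1/e+\varepsilon)\,V^+(a),
\]
and Lemma~\ref{lem:red} turns $R$ into the required policy.

Each of the $nk$ steps adds at most one entry. So the list has at most $nk+1$ entries, and $O(n^2k^2)$ queries suffice. All weights are multiples of $1/(kD)$, where $D$ is a common denominator of the $a_i$, so the running time is polynomial. \qed

\subsubsection{Removing the Loss of $\varepsilon$}\label{sec:exact}

The same passes give the ratio $1-1/e$ exactly. Start instead from the set $R_0$ that equals $\{i\}$ with probability $a_i/n$, for each $i$, and is empty otherwise. By~\eqref{eq:key} with $T=\emptyset$,
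\[
\E V(R_0)-V(\emptyset)=\frac1n\sum_i a_iV(i\mid\emptyset)\ge\frac{V^+(a)-V(\emptyset)}{n},
\]
so $\gap(R_0)\le(1-1/n)V^+(a)$. If $n=1$ we are done. Otherwise make $n^2$ passes with $\delta=(1-1/n)/n^2$. The result is feasible and has $O(n^3)$ entries. By Lemma~\ref{lem:pass} its gap is at most $V^+(a)/e$, because
\[
\ln\Big(1-\frac1n\Big)-n^2\ln(1+\delta)\le-\frac1n-\frac1{2n^2}-n^2\delta+\frac{n^2\delta^2}{2}\le-1 .
\]

\subsection{Hardness of Approximating the Concave Closure}\label{sec:hard}

The constant $1-1/e$ cannot be improved unless $\mathrm{P}=\mathrm{NP}$. The construction below follows Feige~\cite{Feige} and the coloring-based reductions of~\cite{FHKS,KLMM}, to which the sketch in~\cite{BB} refers. We use two published results.
\begin{itemize}
\item Petrank~\cite{Petrank}: for some $\beta>0$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least a $\beta$ fraction of the edges monochromatic.
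\item Raz~\cite{Raz}: if a two-prover one-round game has value at most $1-\eta$, where $\eta>0$, then its $t$-fold parallel repetition has value at most $\rho^t$. Here $\rho<1$ depends only on $\eta$ and on the number of possible answers.
\end{itemize}

\begin{theorem}[\cite{BB}]\label{thm:hard}
For every $\varepsilon>0$, it is NP-hard to distinguish instances with $V^+(a)=\OPT=1$ from instances in which both are at most $1-1/e+\varepsilon$. This holds for monotone submodular $V$ that can be evaluated in polynomial time.
\end{theorem}

\begin{proof}
Given a graph, pick a uniform edge and a uniform endpoint of it. One prover colors the two ends of the edge with distinct colors from $[3]$, the other colors the endpoint, and they win if they agree. In Petrank's second case the value is at most $1-\beta/2$, so the $t$-fold game has value at most $\rho^t$. Its questions are a tuple $q$ of $t$ edges and a tuple $w$ of $t$ endpoints. Each of the $6^t$ answers $\sigma$ to $q$ induces an answer $\sigma|_w\in[3]^t$ to $w$.

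The agents are the pairs $(q,\sigma)$, each with budget $6^{-t}$. Fix constants $m\ge2$ and $t$. Draw $w$ as in the game, draw $q_1,\dots,q_m$ independently given $w$, and draw a uniform function $h:[3]^t\to[m]$. For a set $S$ of agents, define
\[
P_j:=\{\sigma|_w:(q_j,\sigma)\in S\},\qquad V(S):=\Pr\big[\,j\in h(P_j)\text{ for some }j\,\big].
\]
For each of the polynomially many outcomes, this event says that $S$ meets a fixed set of agents. So $V$ is monotone, submodular and computable in polynomial time.

Suppose the graph has a proper $3$-coloring. Permute its colors uniformly and independently in each of the $t$ coordinates, and let $S$ contain the resulting answer to every $q$. Each agent lies in $S$ with probability $6^{-t}$. All the $P_j$ equal a common singleton, so $V(S)=1$. Hence $V^+(a)=V([n])=1$.

Now suppose we are in Petrank's second case. Let $S$ be feasible and independent of the draws above. Let $N_j$ be the number of answers to $q_j$ in $S$, and let $N=\sum_jN_j$, so that $\E N\le m$. Let $B$ be the event that $N\le m^2$ and two of the $P_j$ intersect.

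To bound $\Pr[B]$, fix $S$ and consider this strategy. The first prover returns a uniform answer to $q$ from $S$. The second draws $q'$ given $w$, picks a uniform answer $\sigma'$ to $q'$ from $S$, and returns $\sigma'|_w$. Either answers arbitrarily if $S$ offers no answer. For any $j\ne j'$, they win with probability at least
\[
m^{-4}\Pr\big[N_j,N_{j'}\le m^2\text{ and }P_j\cap P_{j'}\ne\emptyset\big].
\]
A union bound over pairs gives $\Pr[B]\le m^6\rho^t$.

If the $P_j$ are disjoint, then with probability at least $(1-1/m)^N$ over $h$, no $j$ lies in $h(P_j)$. If $N>m^2$, then $(1-1/m)^N\le e^{-m}$. So in every case this probability is at least $(1-1/m)^N-e^{-m}-\mathbf{1}_B$. By Jensen's inequality,
\[
1-\E V(S)\ge(1-1/m)^m-e^{-m}-m^6\rho^t .
\]
Choosing $m$ and then $t$ large gives $V^+(a)\le1-1/e+\varepsilon/2$.

Finally, take a rational $\gamma\in(0,1)$ with $\gamma\le\varepsilon/2$, and set $c_i=1$ and $b_i=6^{-t}(1-\gamma)/\gamma$. This yields the stated budgets. By Lemma~\ref{lem:red}, $\OPT=1$ in the first case, and $\OPT\le\gamma+V^+(a)\le1-1/e+\varepsilon$ in the second.
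\end{proof}

\end{document}
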